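# A short proof of the Brownian limit for the martingale-transformed residual process in ultra-high dimension

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Khmaladze (1981) introduced a transform that removes the effect of parameter estimation from an empirical process. Stute, Thies and Zhu (1998) applied it to the residual-marked process of Stute (1997). Stute and Zhu (2002) treated generalized linear models of fixed dimension, and Tan and Zhu (2019) allowed a slowly diverging dimension.

The strongest result I know is the main theorem, Theorem 3.1, of Tan, Tang and Zhu (arXiv, January 2026), cited below as [TTZ]. It gives a Brownian limit for the estimated transform of a projected residual process when $p\gg n$. The statistic and the theorem are theirs. Their proof is in a supplement that I have not seen, and I know of no later proof.

The theorem has two difficulties, and each has a short resolution.

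1. **The estimated score is integrated against the same residuals that were used to build it.** We show that the score estimator is stable in *variation norm*. A pathwise integration-by-parts inequality then makes the dependence irrelevant.
2. **The drift caused by estimating the parameter may diverge.** The *estimated* transform annihilates an estimated drift exactly. What remains is a product $o_p(n^{1/4})\cdot o_p(n^{-1/4})$.

The proof uses no U-processes, decoupling, sample splitting, sub-Weibull concentration or uniform kernel-rate theorems, and no lemma of [TTZ]. The random part of the kernel estimators needs one variance calculation.

Several hypotheses of [TTZ] turn out to be unnecessary: the condition $\log^5p=o(n)$, the $\ell_2$ rate of the estimator, the third derivative of the link, and the logarithm in the bandwidth condition. Finitely many moments replace sub-Gaussian errors. We also repair an inconsistency in their condition (A6).

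## 2. The theorem

For each $n$ we observe $n$ i.i.d. copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, and $P_n$ denotes the sample average. The law, $p$, $\beta_0$ and the nonrandom unit vector $\alpha$ may depend on $n$. The constants $c,C>0$ do not. The null hypothesis is
$$Y=\mu(U)+\varepsilon,\qquad U=\beta_0^\top X,\qquad E[\varepsilon\mid X]=0 .$$
Let $Z=\alpha^\top X$ have density $f$. Put $s=\|\beta_0\|_0$, $L=\log(p\vee n)$ and $\langle t\rangle=1+|t|$. For an estimator $\hat\beta$, put $\hat U=\hat\beta^\top X$ and $\hat\varepsilon=Y-\mu(\hat U)$.

**Scores.** Let $\xi=(\varepsilon^2,\mu'(U),U\mu'(U))$, and define $\hat\xi$ in the same way from $\hat\varepsilon,\hat U$. With $K_h=h^{-1}K(\cdot/h)$, set
$$v(t)=E[\xi\mid Z=t]f(t),\qquad \hat v(t)=P_n[\hat\xi K_h(t-Z)],\qquad \bar v=K_h*v .$$
Write
$$v=(q,w_1,w_2),\qquad w(t)=(tw_1(t),w_2(t))^\top,\qquad A=w/q,$$
and use the same notation with hats and bars. Then $A$ and $\hat A$ are the score and estimated score of [TTZ], because their Nadaraya–Watson denominators cancel.

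**Processes.** Fix a nondegenerate closed interval $I\subseteq\mathbb R$. Define measures on $I$ by
$$R(J)=\sqrt n\,P_n[\varepsilon 1_J(Z)],\qquad \hat R(J)=\sqrt n\,P_n[\hat\varepsilon 1_J(Z)],$$
$$\psi_n(J)=\int_Jq\,dt,\qquad \hat\psi(J)=P_n[\hat\varepsilon^21_J(Z)] .$$
We identify a measure $\rho$ with the function $\rho(t)=\rho(I\cap(-\infty,t])$. We write $g\rho$ for the measure with $\rho$-density $g$.

**Transform.** For $a:I\to\mathbb R^2$, a finite positive measure $\nu$ and a finite signed measure $\rho$, put
$$\Gamma_{a,\nu}(u)=\int_{[u,\infty)}aa^\top d\nu,\qquad G(u)=a(u)^\top\Gamma_{a,\nu}(u)^{-1}\int_{[u,\infty)}a\,d\rho,\qquad T_{a,\nu}\rho=\rho-G\nu .$$
Let $\hat T=T_{\hat A,\hat\psi}$.

**Hypotheses.**

- **(H1)** $\|\hat\beta-\beta_0\|_1=O_p(s\sqrt{L/n})$ and $sL=o(n^{1/4})$.
- **(H2)** The coordinates of $X$ have sub-Gaussian norm at most $C$. There is a function $F$ such that, with probability tending to one, $|\mu''(\beta^\top x)|\le F(x)$ for all $x$ and all $\beta$ between $\beta_0$ and $\hat\beta$. The variable $N=1+|\varepsilon|+|Z|+|U|+|\mu'(U)|+F(X)$ satisfies $EN^{11}\le C$.
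- **(H3)** $E[X\mid Z,U]=D(Z,U)^\top$, where $D$ is nonrandom with entries bounded by $C$.
- **(H4)** $K$ is even, Lipschitz and supported in $[-1,1]$, with $\int K=1$ and $\int u^jK(u)\,du=0$ for $1\le j<k$. Also $nh^{4k}\to0$ and $nh^4\ge c$.
- **(H5)** $q\ge c$ on $I$, and one of the following holds:
  - **(a)** $v^{(k-1)}$ exists and is $C$-Lipschitz on $\mathbb R$;
  - **(b)** $v^{(k-1)}$ exists and is $C$-Lipschitz on $I$, the interval $I$ is compact, $P(Z\in I)=1$, and $K\ge0$.
- **(H6)** $\psi_n(t)\to\psi(t)$ for every $t$, and $\liminf_n\det\Gamma_{A,\psi_n}(t)>0$ for every $t<\sup I$.

Note that (H4) forces $h\to0$ and $k\ge2$, with $k=2$ if $K\ge0$. Also (H6) forces $s\ge1$.

> **Theorem.** Under (H1)–(H6), for every $t_0<\sup I$,
> $$\hat T\hat R\Rightarrow B\circ\psi\quad\text{in }D[-\infty,t_0],$$
> where $B$ is a standard Brownian motion.

**Theorem 3.1 of [TTZ] is the case $I=\mathbb R$.** The conclusion is then convergence in $D[-\infty,\infty)$, and their hypotheses imply ours term by term:

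| [TTZ] | Here |
|---|---|
| (A1) and $s^4L^4=o(n)$ | (H1) |
| (A2), (A3) | (H2) |
| (A4) | (H3) |
| (A5), (A7) | (H4) |
| (A6) | (H5a) |
| (A8) and the definition of $\psi$ | (H6) |

I use two conventions that [TTZ] leave implicit. Their bounds are uniform in $n$, including the radius of the compact parameter set $\Theta$ and the bound in (A8). The envelope in (A3) applies on the segment from $\beta_0$ to $\hat\beta$.

**Why the interval $I$ is introduced.** Condition (A6) asks for $q\ge c$ on all of $\mathbb R$, although $\int q=E\varepsilon^2<\infty$. Read literally, it cannot hold. The proof below does not argue from this contradiction: it uses the lower bound only to control denominators. The same proof covers both natural repairs.

- Case (a) with compact $I$ trims the statistic to $I$. It allows Gaussian designs and kernels of every order.
- Case (b) imposes (A6) on the support of $Z$. The statistic is **exactly the untrimmed one of [TTZ]**, and their Epanechnikov kernel is allowed.

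Both cases can occur. Take $\alpha=e_1$, $\beta_0=e_2$, $\mu(u)=2u-\cos u$, and an independent standard normal error. Let $X$ have i.i.d. coordinates, standard normal for (a) and uniform on $I=[-1,1]$ for (b). Then $D=(e_1,e_2)$ and $A(t)=(2t,E[U\sin U])^\top$. Since $E[U\sin U]>0$, (H6) holds.

I make no claim about the untrimmed statistic when $q$ has no positive lower bound on the support of $Z$. That case is also outside the hypotheses of [TTZ].

**Standard tools.** Besides Lyapunov's central limit theorem, we use two textbook facts.

**(F1)** Suppose a class of functions has envelope $H$ and at most $M$ distinct restrictions to any $n$ points. Then
$$E\sup_g|P_ng-Eg|\le C\sqrt{\log(2M)\,EH^2/n}.$$
This is symmetrization followed by the maximal inequality for $M$ Rademacher sums (van der Vaart and Wellner 1996, §§2.2–2.3).

**(F2)** Suppose processes $W_n$ in $D[-\infty,\infty]$ converge in finite-dimensional distributions to a continuous process. Suppose also that a fixed finite atomless measure $\Lambda$ satisfies
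$$E[W_n(J)^2W_n(J')^2]\le\Lambda(J\cup J')^2$$
for the increments over all adjacent intervals $J=(x,y]$ and $J'=(y,z]$. Then $W_n$ converges weakly to that process (Billingsley 1999, Theorem 13.5).

## 3. Two deterministic lemmas

For measures and functions on $I$, define
$$\|\rho\|=\sup_{J\text{ an interval}}|\rho(J)|,\qquad \|g\|_V=\sup_I|g|+\operatorname{var}_I(g),$$
where $\operatorname{var}$ denotes total variation. Write $|\rho|(I)$ for the total variation mass of $\rho$.

We have $\|g_1g_2\|_V\le\|g_1\|_V\|g_2\|_V$, and $\|1/g\|_V\le c^{-1}+c^{-2}\|g\|_V$ if $g\ge c$. The key inequality is the Abel–Koksma bound
$$\|g\rho\|\le\|g\|_V\,\|\rho\|. \tag{1}$$
To prove it, write $g=g_0+g_+-g_-$. Here $g_0$ is a constant with $|g_0|\le\sup|g|$, and $g_\pm\ge0$ are nondecreasing with suprema adding to $\operatorname{var}(g)$. Now use $g_\pm=\int_0^{\sup g_\pm}1\{g_\pm>y\}\,dy$ and note that each level set is an interval. For vectors and matrices we apply (1) entrywise, at the cost of an absolute constant.

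Fix $t_0$ in the interior of $I$; it suffices to treat such $t_0$. Put $\|x\|_\circ=\sup_{t\le t_0}|x(t)|$. Call $(a,\nu)$ *$C_0$-regular* if
$$\|a\|_V\le C_0,\qquad \nu(I)\le C_0,\qquad \lambda_{\min}(\Gamma_{a,\nu}(t_0))\ge1/C_0 .$$

**Lemma 1.** Let $T$ and $T^*$ be the transforms of $C_0$-regular pairs $(a,\nu)$ and $(a^*,\nu^*)$. On $(-\infty,t_0]$, with $C$ depending only on $C_0$:

1. $T(\theta^\top a\,\nu)=0$ for every $\theta\in\mathbb R^2$.
2. $|G|\le C\|\rho\|$, and hence $\|T\rho\|_\circ\le C\|\rho\|$.
3. $\|(T-T^*)\rho\|_\circ\le C\Delta\,|\rho|(I)$, where $\Delta=\|a-a^*\|_V+\|\nu-\nu^*\|$.

*Proof.* For $u\le t_0$ we have $\Gamma(u)\succeq\Gamma(t_0)$, so $\Gamma(u)^{-1}$ is bounded. If $\rho=\theta^\top a\,\nu$, then $G=a^\top\theta$, which gives part 1. Part 2 follows from (1).

For part 3, (1) gives $\sup|\Gamma-\Gamma^*|\le C\Delta$. Matrix inversion is Lipschitz on matrices with bounded inverses, so $|G-G^*|\le C\Delta|\rho|(I)$. On $I\cap(-\infty,t_0]$, the three factors of $G$ have $V$-norms at most $C$, $C$ and $C|\rho|(I)$. Now write
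$$G\nu-G^*\nu^*=(G-G^*)\nu^*+G(\nu-\nu^*)$$
and apply (1) to the last term. ∎

We compare ratios $A=w/q$ and $A^*=w^*/q^*$ through the identity
$$A^*-A=\frac{(w^*-w)-A(q^*-q)}{q^*}. \tag{2}$$

**Lemma 2.** For large $n$, we have $|v(t)|\le C\langle t\rangle^{-3}$, so that $|A|\le C$ on $I$. Moreover,
$$\inf_I\bar q\ge c/2,\qquad \|\bar q\|_V+\|\bar A\|_V\le C,\qquad \int_I|\bar A-A|\,d\psi_n\le Ch^k=o(n^{-1/4}).$$

*Proof in case (a).* For $0<b\le1$, Taylor's formula and (H4) give
$$|K_b*v-v|\le Cb^k,\qquad |(K_b)'*v-v'|\le Cb^{k-1}. \tag{3}$$
Since $|\xi|\le CN^2$, Markov's inequality gives
$$\int_{t-1}^{t+1}|v|\le E\big[|\xi|1\{|Z-t|\le1\}\big]\le C\langle t\rangle^{-9}.$$
Hence $|v(t)|+|v'(t)|\le C(b^{-2}\langle t\rangle^{-9}+b)$. Taking $b=\langle t\rangle^{-3}$ bounds this by $C\langle t\rangle^{-3}$.

The same bound passes to $\bar v$ and $\bar v'$, so $\|\bar q\|_V+\|\bar w\|_V\le C$. By (3) with $b=h$, we have $\bar q\ge c/2$ on $I$, and therefore $\|\bar A\|_V\le C$. Finally, (2) and (3) give $|\bar A-A|\le C\langle t\rangle h^k$. Integrate this against $q$.

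*Proof in case (b).* Here $k=2$, so on $I$ the function $v$ is within $C^1$-distance $C$ of an affine function. Since $\int|v|\le C$, that affine function has bounded coefficients. Thus $|v|+|v'|\le C$ on $I$, while $v=0$ outside $I$. It follows that $v$, and hence $\bar v$, has supremum and variation at most $C$.

For small $h$, the function $\kappa=K_h*1_I$ is at least $1/2$ on $I$. So $\bar q\ge c/2$ and $\|\bar A\|_V\le C$. On $I$, the difference $\bar v-\kappa v$ is $O(h)$ within distance $h$ of the endpoints and $O(h^2)$ elsewhere. Apply (2) with $A=\kappa w/(\kappa q)$ and integrate. ∎

## 4. Proof of the theorem

All pathwise bounds below hold on events whose probability tends to one.

### Step 1. The residuals

Put $\delta=\hat\beta-\beta_0$, so that $\|\delta\|_1=o_p(n^{-1/4})$. A union bound gives $\max_i\|X_i\|_\infty=O_p(\sqrt L)$ and $E\|X\|_\infty^4\le CL^2$. Therefore
$$\eta:=\max_i|\delta^\top X_i|=O_p(sL/\sqrt n)=o_p(n^{-1/4}).$$
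When $\eta\le1$, Taylor's formula gives, at every observation,
$$|\hat\varepsilon-\varepsilon+\mu'(U)\delta^\top X|\le N\eta^2,\qquad |\hat\xi-\xi|\le CN^2\eta. \tag{4}$$

Let $\zeta=(\mu'(U)X^\top,\varepsilon^2)$. By Cauchy–Schwarz, $E\|\zeta\|_\infty^2\le CL$. Intervals cut at most $(n+1)^2$ subsets from a sample, so (F1) with $M=(p+1)(n+1)^2$ gives
$$\sup_J\big\|(P_n-E)[\zeta1_J(Z)]\big\|_\infty=O_p(L/\sqrt n)=o_p(n^{-1/4}). \tag{5}$$

By (H3), $E[\mu'(U)X1_J(Z)]=D\int_JA\,d\psi_n$ for $J\subseteq I$. Put $\theta=\sqrt nD^\top\delta$. Then (4) and (5) give
$$|\theta|=o_p(n^{1/4}),\qquad \|\hat R-R+\theta^\top A\psi_n\|=o_p(1),\qquad \|\hat\psi-\psi_n\|=o_p(n^{-1/4}). \tag{6}$$
Indeed, the middle norm is at most $\sqrt n\,\eta^2P_nN+\sqrt n\,\|\delta\|_1\,o_p(n^{-1/4})$.

### Step 2. The estimated score

Let $\tilde v(t)=P_n[\xi K_h(t-Z)]$, which has mean $\bar v(t)$. For derivatives of order $j=0,1$, (4) gives
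$$\int\langle t\rangle\,|(\hat v-\tilde v)^{(j)}|\,dt\le Ch^{-j}\eta\,P_nN^3 .$$
Cauchy–Schwarz, with $\int\langle t\rangle^{-2}dt<\infty$, gives
$$E\int\langle t\rangle\,|(\tilde v-\bar v)^{(j)}|\,dt\le C\Big(\frac1n\,E\int\langle t\rangle^4|\xi|^2\,|K_h^{(j)}(t-Z)|^2dt\Big)^{1/2}\le \frac{Ch^{-j}}{\sqrt{nh}} .$$
Since $h\ge cn^{-1/4}$, both integrals are $o_p(n^{-1/4}h^{-j})$.

Thus $g=(\hat q-\bar q,\hat w-\bar w)$ satisfies $\int|g|=o_p(n^{-1/4})$ and $\int|g'|=o_p(1)$. As $g$ is integrable and absolutely continuous on $\mathbb R$, we have $\|g\|_V\le2\int|g'|=o_p(1)$.

By Lemma 2, $\hat q\ge c/4$ on $I$ and $\|1/\hat q\|_V\le C$. Applying (2) to $\hat A$ and $\bar A$ yields
$$\|\hat A-\bar A\|_V=o_p(1),\qquad \int_I|\hat A-\bar A|\,dt=o_p(n^{-1/4}). \tag{7}$$

Lemma 2 also shows that $\Gamma_{A,\psi_n}(t_0)$ is bounded and differs from $\Gamma_{\bar A,\psi_n}(t_0)$ by $o(1)$. So (H6) makes $(\bar A,\psi_n)$ $C_0$-regular for a fixed $C_0$ and all large $n$. By (1), (6) and (7), the pair $(\hat A,\hat\psi)$ is $2C_0$-regular with probability tending to one. In particular, $\hat T$ is then well defined up to $t_0$.

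### Step 3. The drift cancels

By (1), (6), (7) and Lemma 2,
$$\|\hat A\hat\psi-A\psi_n\|\le C\|\hat A\|_V\|\hat\psi-\psi_n\|+\int_I|\hat A-A|\,d\psi_n=o_p(n^{-1/4}).$$
Since $|\theta|=o_p(n^{1/4})$, the expansion in (6) becomes
$$\|\hat R-R+\theta^\top\hat A\hat\psi\|=o_p(1).$$
By Lemma 1, $\hat T$ is bounded and annihilates $\theta^\top\hat A\hat\psi$. Hence
$$\|\hat T\hat R-\hat TR\|_\circ=o_p(1). \tag{8}$$

### Step 4. The transform may be replaced by a nonrandom one

By Lemma 2, every $\psi_n$ is dominated by the fixed finite measure $\Lambda(dt)=C\langle t\rangle^{-3}dt$. So $\psi$ is continuous and $\psi_n\to\psi$ uniformly on $[-\infty,\infty]$.

Lyapunov's theorem gives finite-dimensional convergence of $R$ to $B\circ\psi$. For disjoint $J,J'$, the variables $\varepsilon1_J(Z)$ and $\varepsilon1_{J'}(Z)$ are centered and have product zero. Hence
$$E[R(J)^2R(J')^2]=\tfrac{n-1}{n}\,\psi_n(J)\psi_n(J')\le\Lambda(J\cup J')^2 .$$
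By (F2), $R\Rightarrow B\circ\psi$. In particular, $\|R\|=O_p(1)$.

Partition $I$ into $r$ intervals of equal $\Lambda$-mass. Let $\omega_r$ be the supremum of $|R(J)|$ over intervals $J$ contained in one cell. Form $R_r$ by moving the $R$-mass of each cell to one point of that cell. Then
$$|R_r|(I)\le r\|R\|,\qquad \|R-R_r\|\le4\omega_r .$$

Let $\bar T=T_{\bar A,\psi_n}$, which is nonrandom. Apply part 2 of Lemma 1 to $R-R_r$ and part 3 to $R_r$. By (6) and (7),
$$\|(\hat T-\bar T)R\|_\circ\le C\omega_r+r\,o_p(1).$$
The limit of $R$ is continuous, so $\lim_r\limsup_nP(\omega_r>x)=0$ for every $x>0$. Letting $n\to\infty$ and then $r\to\infty$ gives
$$\|\hat TR-\bar TR\|_\circ=o_p(1). \tag{9}$$

### Step 5. The nonrandom transform preserves the limit

This step is Khmaladze's covariance identity, which we verify directly. For $u,t\le t_0$, put
$$\ell(u,z)=\bar A(u)^\top\Gamma_{\bar A,\psi_n}(u)^{-1}\bar A(z)\,1\{u\le z\},\qquad \phi_t(z)=1\{z\le t\}-\int_{u\le t}\ell(u,z)\,\psi_n(du).$$
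The functions $\phi_t$ are nonrandom and uniformly bounded, and
$$\bar TR(t)=\sqrt n\,P_n[\varepsilon\,1_I(Z)\phi_t(Z)].$$
The definition of $\Gamma$ gives, for $u\ne u'$,
$$\int\ell(u,z)\ell(u',z)\,\psi_n(dz)=\ell(u,u')+\ell(u',u).$$
Expand $\int\phi_t\phi_{t'}\,d\psi_n$. Since $\psi_n$ has no atoms, this identity shows that the quadratic term cancels the two cross terms. Therefore
$$\operatorname{Cov}\big(\bar TR(t),\bar TR(t')\big)=\int\phi_t\phi_{t'}\,d\psi_n=\psi_n(t\wedge t').$$
Lyapunov's theorem gives finite-dimensional convergence of $\bar TR$ to $B\circ\psi$.

By part 2 of Lemma 1, $R-\bar TR$ has $\Lambda$-density bounded by $C\|R\|=O_p(1)$. It is therefore tight in $C[-\infty,t_0]$. Since $R$ has a continuous limit, $\bar TR$ is tight as well. Thus $\bar TR\Rightarrow B\circ\psi$, and (8) and (9) complete the proof. ∎

## Credits

The devices used here are classical. Inequality (1) goes back to Abel and Koksma. The approximation in Step 4 is the usual argument for continuity of $(G,\nu)\mapsto\int G\,d\nu$; see van der Vaart and Wellner (1996, §3.9). The $n^{-1/4}$ threshold is familiar from semiparametric estimation, for example Newey (1994). What is new is their combination through the two estimates in (7), which reduces the theorem to the deterministic Lemma 1.
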